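\documentclass[10pt]{amsart}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\FP}{\mathit{FP}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\bN}{\mathbf N}
\newcommand{\NS}{\mathbf{NS}}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\Y}{\mathcal Y}

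\title[Irreducible three-manifolds and virtual duality]{Mapping class groups of irreducible three-manifolds are virtual duality groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the mapping class group of every compact orientable irreducible three-manifold is a virtual duality group, and that this can fail for reducible manifolds. This extends theorems of McCullough (incompressible boundary) and of Petersen and Wade (handlebodies). For a compression body we identify the dualising module with a quotient of the Steinberg module of the outer boundary. We also show that the complex of non-simple disc systems of a handlebody is homotopy equivalent to a wedge of spheres in every positive genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group $\Gamma$ is a \emph{duality group} of dimension $d$, in the sense of Bieri and Eckmann \cite{BE}, if it has a \emph{dualising module} $D$ giving natural isomorphisms
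\[ H^k(\Gamma,A)\cong H_{d-k}(\Gamma,D\otimes A) \]
in every degree and for all coefficients. The basic example is the fundamental group of a closed aspherical manifold, for which $D\cong\Z$. A group containing a duality group with finite index is a \emph{virtual duality group}. This class includes arithmetic groups \cite{BS}, mapping class groups of surfaces \cite{Harer}, and $\Out(F_n)$ \cite{BF}.

Now let $M$ be a compact orientable irreducible three-manifold, and let $\Mod(M)$ be the group of isotopy classes of its orientation-preserving diffeomorphisms. McCullough \cite{McC91} proved that $\Mod(M)$ is a virtual duality group when $M$ is Haken and $\partial M$ is incompressible or empty. If $M$ is closed and not Haken, then $\Mod(M)$ is finite \cite{HM}. This leaves the manifolds with compressible boundary. For these, McCullough showed that $\Mod(M)$ virtually has a finite classifying space, but the duality results that we know of concern only handlebodies. McCullough treated genus two, and Petersen and Wade \cite{PW} treated every genus. (A recent account of the subject is \cite{survey}.) Our main theorem removes all conditions on the boundary.

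\begin{thmA}\label{thm:A}
Let $M$ be a compact connected orientable irreducible three-manifold. Then $\Mod(M)$ is a virtual duality group.
\end{thmA}

One might hope that the same holds for every compact orientable three-manifold. It does not.

\begin{thmA}\label{thm:B}
Let $M$ be a connected sum of three closed orientable hyperbolic three-manifolds, and let $G=\Mod(M)$. Then $H^{10}(G,\Z G)$ and $H^{12}(G,\Z G)$ are both nonzero. In particular, $G$ is not a virtual duality group.
\end{thmA}

The essential case of Theorem~\ref{thm:A} is that of a \emph{compression body} $W$. This is a manifold obtained from $S\times[0,1]$, for a closed connected oriented surface $S$, by attaching $2$-handles along $S\times\{0\}$ and filling the resulting spheres with balls. We call $S=S\times\{1\}$ the \emph{outer boundary}, and its genus the \emph{genus} of $W$. The rest of the boundary is the \emph{inner boundary} $\partial_-W$, which is empty exactly when $W$ is a handlebody. Balls and products $S\times[0,1]$ are called \emph{trivial}.

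\begin{thmA}\label{thm:C}
Let $W$ be a compression body of genus $g$, with $b$ marked discs and $p$ marked points on its outer boundary, where $2g-2+b+p>0$. Then its mapping class group is a virtual duality group. The dimension is $4g-5$ if $b=p=0$; it is $4g+2b+p-4$ if $g>0$ and $b+p>0$; and it is $2b+p-3$ if $g=0$.
\end{thmA}

\begin{rem}
For handlebodies this is \cite[Theorem A]{PW}, and the virtual cohomological dimension had been found by Hirose \cite{Hirose}. Our proof uses neither result. The dimension in Theorem~\ref{thm:A} is computed in Theorem~\ref{thm:formula}.
\end{rem}

To make use of duality one needs to know the dualising module. A marked disc has the same effect as a marked point on all the complexes below, and it changes the group by a central extension which does not alter the dualising module. So we now allow only a set $P\subset S$ of $n$ marked points, with $2g-2+n>0$. Write $\bC=\bC(S,P)$ for the curve complex, whose simplices are the nonempty \emph{multicurves}: sets of distinct, disjoint, essential, nonperipheral curves in $S\setminus P$, up to isotopy. For $g>0$ put
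\[ \mu(g,0)=2g-2,\qquad \mu(g,n)=2g-3+n\quad(n>0). \]
Harer \cite{Harer} showed that the \emph{Steinberg module} $\St(S,P)=\widetilde H_{\mu(g,n)}(\bC,\Z)$ is the dualising module of $\Mod(S,P)$.

\begin{defn}
A curve is a \emph{meridian} if it bounds a disc in $W$, and a \emph{disc system} is a multicurve consisting of meridians. The disc systems form the \emph{disc complex} $\bD\subset\bC$. A multicurve is \emph{simple} if the discs bounded by its meridians cut $W$ into trivial compression bodies. The non-simple multicurves form a subcomplex $\bN\subset\bC$.
\end{defn}

\begin{thmA}\label{thm:D}
Let $W$ be a nontrivial compression body of genus $g$ with $n$ marked points. Then $\bC/\bN$ is homotopy equivalent to a wedge of spheres of dimension $\mu=\mu(g,n)$. The dualising module of each torsion-free finite index subgroup of $\Mod(W,P)$ is $H_\mu(\bC,\bN;\Z)$, and the natural map
\[ \St(S,P)\longrightarrow H_\mu(\bC,\bN;\Z) \]
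is surjective.
\end{thmA}

If $W$ is a handlebody, then every simple multicurve is a disc system, and $\NS=\bD\cap\bN$ is the \emph{complex of non-simple disc systems} of \cite{PW}. As $\bD$ is contractible, we have $\bC/\bN=\bD/\NS\simeq\Sigma\NS$. Thus Theorem~\ref{thm:D} contains \cite[Theorems B and C]{PW}, which compute the homology of $\NS$ and identify it with the dualising module. Petersen and Wade determined the homotopy type of $\NS$ for $g\geq3$. They expected the same answer in lower genus, and this question is also raised in \cite[Problem 26]{AHHW}. We confirm their expectation.

\begin{thmA}\label{thm:E}
For a handlebody of genus $g>0$ with $n$ marked points, $\NS$ is homotopy equivalent to a wedge of spheres of dimension $\mu(g,n)-1$.
\end{thmA}

Here the empty space counts as the sphere of dimension $-1$.

\begin{rem}
Broaddus \cite{Broaddus} found an explicit sphere whose $\Mod(S)$-translates span $\St(S)$. By Theorem~\ref{thm:D} their images span the dualising module of the handlebody group; compare \cite[Problem 25]{AHHW}. We do not decide whether that module is cyclic. Nor do we classify the reducible manifolds for which duality holds, or treat non-orientable manifolds.
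\end{rem}

\subsection{An outline of the proofs}

Suppose that $W$ is nontrivial, of genus $g\geq 2$, and unmarked. We must show that $G=\Mod(W)$ has cohomology with induced coefficients only in degree $4g-5$. There is none above this degree, because $G\leq\Mod(S)$. For the lower degrees we let $G$ act on the contractible complex $\bD$. By induction, the stabiliser of a system of $k$ discs is a virtual duality group of dimension at least $4g-4-k$. The corresponding simplex has dimension $k-1$, so the equivariant spectral sequence vanishes below total degree $4g-5$. This proves Theorem~\ref{thm:C}.

McCullough used the same action to prove finiteness properties \cite{McC91}. The dimension count, and the use of Birman sequences to confine it to the unmarked case, are a group-theoretic counterpart of the argument of Ivanov \cite{Ivanov} as adapted in \cite[\S5]{PW}. Equivariant spectral sequences have been used to prove duality for other groups, for instance in \cite{BMMM}.

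For Theorem~\ref{thm:D} we take the union of those faces of the bordified Teichm\"uller space which are labelled by simple multicurves. This space plays the role of the manifolds in \cite{HP,PW}, and its compactly supported cohomology can be read off from its faces. Theorem~\ref{thm:E} comes from a Birman sequence for subcomplexes of the curve complex.

For Theorem~\ref{thm:A} we split $M$ along the inner boundary of its characteristic compression body. This builds $\Mod(M)$, up to finite index, from an abelian group, kernels of maps $\Mod(W)\to\Mod(\partial_-W)$, and the mapping class group of a manifold with incompressible boundary. Finally, Theorem~\ref{thm:B} is a Mayer--Vietoris computation for an action on a tree.

\section{Background on duality groups}

It will be convenient to separate the cohomological part of duality from the question of torsion. Call a $G$-module \emph{induced} if it has the form $\Z G\otimes A$ for an abelian group $A$. Induced modules remain induced after restriction to a subgroup, and after twisting by a sign character.

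\begin{defn}
A group $G$ is \emph{$d$-concentrated} if it is of type $\FP_\infty$ and $H^i(G,\Z G\otimes A)=0$ for all $i\neq d$ and all abelian groups $A$. We then write $D(G)=H^d(G,\Z G)$.
\end{defn}

By Shapiro's lemma, the groups $H^i(G,\Z G\otimes A)$ are unchanged when $G$ is replaced by a subgroup of finite index. A finitely generated abelian group of rank $r$ is $r$-concentrated, a nontrivial free group of finite rank is $1$-concentrated, and the fundamental group of a closed orientable surface of positive genus is $2$-concentrated. In each case $D(G)$ is free abelian.

\begin{thm}[Bieri--Eckmann; see {\cite[VIII.10.1]{Brown}}]\label{thm:BE}
A group $G$ of finite virtual cohomological dimension is a virtual duality group of dimension $d$ if and only if it is $d$-concentrated. Its dualising module is then $D(G)$.
\end{thm}

Mapping class groups with marked points are always taken to fix each marked point.

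\begin{thm}[Harer \cite{Harer}]\label{thm:Harer}
Let $S$ be a closed oriented surface of genus $g$ with a set $P$ of $n$ marked points, where $2g-2+n>0$. Then $\Mod(S,P)$ is a virtual duality group with free abelian dualising module, of dimension
\[ \delta(g,n)=\begin{cases}4g-5& n=0,\\ 4g-4+n& g>0,\ n>0,\\ n-3& g=0.\end{cases} \]
If $g>0$, then $\bC(S,P)$ is homotopy equivalent to a wedge of spheres of dimension $\mu(g,n)=6g-7+2n-\delta(g,n)$.
\end{thm}

We need three general lemmas. The first is a variant of \cite[Theorem 3.5]{BE}.

\begin{lem}\label{lem:ext}
Let $1\to K\to G\to Q\to1$ be exact, with $K$ of type $\FP_\infty$ and $Q$ $l$-concentrated.
\begin{enumerate}
\item If $K$ is $k$-concentrated, then $G$ is $(k+l)$-concentrated, and $D(G)\cong D(Q)\otimes D(K)$ as abelian groups.
\item If $G$ is $d$-concentrated and $D(Q)$ is a nonzero free abelian group, then $K$ is $(d-l)$-concentrated.
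\end{enumerate}
\end{lem}

\begin{proof}
The class $\FP_\infty$ is closed under extensions. Put $B_q=H^q(K,\Z K\otimes A)$. As a $K$-module, $\Z G\otimes A$ is a direct sum indexed by $Q$, and the cohomology of $K$ commutes with direct sums. Hence $H^q(K,\Z G\otimes A)$ is the induced $Q$-module $\Z Q\otimes B_q$. The cohomology of $Q$ with these coefficients vanishes outside degree $l$, and in degree $l$ it is $D(Q)\otimes B_q$ by the universal coefficient theorem. The Hochschild--Serre spectral sequence therefore gives
\[ H^{l+q}(G,\Z G\otimes A)\cong D(Q)\otimes H^q(K,\Z K\otimes A) \]
for all $q\in\Z$. Both assertions follow.
\end{proof}

\begin{lem}\label{lem:action}
Let $G$ act on a contractible simplicial complex with finitely many orbits of simplices.
\begin{enumerate}
\item If every stabiliser $G_\sigma$ is of type $\FP_\infty$, then so is $G$.
\item Suppose that every $G_\sigma$ is $d_\sigma$-concentrated, with $D(G_\sigma)$ free abelian and $d_\sigma+\dim\sigma\geq d$. Then $H^i(G,\Z G\otimes A)=0$ for all $i<d$ and all $A$, and $H^d(G,\Z G)$ is free abelian.
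\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Proposition 1.1]{Brown87}. For (2), use the equivariant spectral sequence \cite[VII.7]{Brown}
\[ E_1^{pq}=\bigoplus_{\sigma}H^q(G_\sigma,\Z G\otimes A\otimes\Z_\sigma)\ \Longrightarrow\ H^{p+q}(G,\Z G\otimes A), \]
where $\sigma$ runs over representatives of the orbits of $p$-simplices and $\Z_\sigma$ is the orientation character. The coefficients are induced $G_\sigma$-modules, so $E_1^{pq}=0$ for $p+q<d$. This gives the vanishing. It also shows that $E_\infty^{p,d-p}$ is a subgroup of $E_1^{p,d-p}$. When $A=\Z$ the latter is a direct sum of copies of groups $D(G_\sigma)$. So $H^d(G,\Z G)$ has a finite filtration with free abelian quotients.
\end{proof}

For a subgroup $H\leq\Gamma$, let $\mathrm{pr}\colon\Z\Gamma\to\Z H$ be the $H$-linear map which discards the elements of $\Gamma\setminus H$.

\begin{lem}\label{lem:onto}
Let $\Gamma$ be a group of type $\FP$ and cohomological dimension $d$, and let $H\leq\Gamma$ be of type $\FP_\infty$. Then restriction followed by $\mathrm{pr}$ is a surjection $H^d(\Gamma,\Z\Gamma)\to H^d(H,\Z H)$.
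\end{lem}

\begin{proof}
Let $F_*$ be a resolution of $\Z$ of length $d$ by finitely generated projective $\Z\Gamma$-modules. Write $F_d$ as a summand of a free module $E$ with basis $e_1,\dots,e_r$. Then $E$ is free over $\Z H$ on the elements $te_j$, where $t$ runs over representatives of the cosets $Ht$. Choose a $\Z H$-linear chain equivalence $\iota\colon R_*\to F_*$, with $R_*$ a resolution by finitely generated projective $\Z H$-modules.

Every class in $H^d(H,\Z H)$ is represented by the restriction to $F_d$ of an $H$-linear map $\varphi\colon E\to\Z H$, and every such restriction is a cocycle. The class depends only on $\varphi\circ\iota$, and $\iota(R_d)$ lies in the span of finitely many of the $te_j$. We may therefore assume that $\varphi(te_j)=0$ for all but finitely many pairs $(t,j)$. Define a $\Gamma$-linear map $\psi\colon E\to\Z\Gamma$ by $\psi(e_j)=\sum_t t^{-1}\varphi(te_j)$. Then $\mathrm{pr}\circ\psi=\varphi$, so $\psi|_{F_d}$ represents a preimage of the given class.
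\end{proof}

\section{Compression bodies and their disc complexes}

\subsection{Cutting along discs}

All diffeomorphisms preserve orientation, and those of a compression body preserve its outer boundary. We use the following standard facts; see \cite{Bonahon,MM,Oertel}.
\begin{enumerate}
\item[(a)] A compression body $W$ is irreducible, and $\partial_-W$ is $\pi_1$-injective. Disjoint meridians bound disjoint discs, which are unique up to isotopy, and these discs cut $W$ into compression bodies.
\item[(b)] Restriction to the outer boundary embeds $\Mod(W)$ in $\Mod(S)$.
\item[(c)] If $W$ and $W'$ have the same genus, then they are diffeomorphic by a map extending any given diffeomorphism $\partial_-W\to\partial_-W'$.
\end{enumerate}
A \emph{marked compression body} is a pair $(W,P)$, where $P\subset S$ has $n$ points and $2g-2+n>0$. Its mapping class group $\Mod(W,P)$ is the subgroup of $\Mod(S,P)$ consisting of the classes that extend over $W$. It is all of $\Mod(S,P)$ if $W$ is trivial. By (b) there is a restriction map to $\Mod(\partial_-W)$, and we set
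\[ K(W,P)=\ker\bigl(\Mod(W,P)\to\Mod(\partial_-W)\bigr). \]
By (c) this map is onto. Its target contains, with finite index, the product of the mapping class groups of the components of $\partial_-W$.

Point-pushing maps extend over $W$ and restrict trivially to $\partial_-W$. So for $x\in S\setminus P$ the Birman sequence of the surface restricts to exact sequences
\begin{equation}\label{eq:birman}
\begin{gathered}
1\to\pi_1(S\setminus P)\to\Mod(W,P\cup\{x\})\to\Mod(W,P)\to1,\\
1\to\pi_1(S\setminus P)\to K(W,P\cup\{x\})\to K(W,P)\to1.
\end{gathered}
\end{equation}

Let $\sigma$ be a system of $k$ discs. Cut $W$ along $\sigma$, and replace each of the $2k$ resulting copies of these discs by a marked point. This produces marked compression bodies $(W_i,P_i)$, the \emph{pieces} of $\sigma$. If $W_i$ has genus $g_i$ and $n_i=|P_i|$, then
\begin{equation}\label{eq:euler}
\sum_i n_i=n+2k,\qquad \sum_i(2g_i-2+n_i)=2g-2+n.
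\end{equation}

\begin{lem}\label{lem:cut}
Write $G=\Mod(W,P)$ and $K=K(W,P)$.
\begin{enumerate}
\item There are finitely many $K$-orbits of disc systems.
\item Let $G^0_\sigma$ be the finite index subgroup of $G_\sigma$ preserving each curve of $\sigma$ together with its orientation. There are exact sequences
\begin{gather*}
1\to\Z^k\to G_\sigma^0\to\prod_i\Mod(W_i,P_i)\to1,\\
1\to\Z^k\to K\cap G_\sigma^0\to\prod_iK(W_i,P_i)\to1.
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
Label each vertex of the dual graph of $\sigma$ by the genus of the corresponding piece, together with the points of $P$ and the components of $\partial_-W$ lying in that piece. Only finitely many labelled graphs occur. If two systems have isomorphic labelled graphs, then by (c) corresponding pieces are diffeomorphic by maps which are the identity on $\partial_-W$. After isotopies near the outer boundaries, these maps fix $P$ and agree on the cutting discs. They then glue to an element of $K$ carrying one system to the other. This proves (1).

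The first sequence in (2) holds for the surface groups $\Mod(S,P)$ and $\Mod(\partial_+W_i,P_i)$, where $\partial_+$ denotes the outer boundary, with kernel generated by the twists about $\sigma$ \cite[Proposition 3.20]{FM}. These twists lie in $K$. By (a), an extension over $W$ of a class preserving $\sigma$ can be isotoped to preserve the discs. So such a class extends over $W$ if and only if its restrictions extend over the pieces. Since $\partial_-W$ is the disjoint union of the $\partial_-W_i$, both sequences follow.
\end{proof}

\subsection{Forgetting a marked point}

Suppose that $g>0$, and let $x\in S\setminus P$. Let $A$ be the set of curves in $(S,P\cup\{x\})$ that bound a disc in $S$ containing $x$ and exactly one point of $P$. It is nonempty exactly when $P$ is. Forgetting $x$ defines a simplicial map $\pi$ to $\bC(S,P)$ from the full subcomplex of $\bC(S,P\cup\{x\})$ on the curves outside $A$. For a subcomplex $X\subset\bC(S,P)$, define
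\[ X^+=\{\sigma\in\bC(S,P\cup\{x\}) : \pi(\sigma\setminus A)\text{ is empty or is a simplex of }X\}. \]
When $X$ is the whole curve complex, the next lemma goes back to Harer \cite{Harer}; see also \cite{KLS,BBP}. The disc complex is treated in \cite[\S8]{HW}.

\begin{lem}\label{lem:forget}
The complex $X^+$ is homotopy equivalent to the join $A*X$, where $A$ is discrete.
\end{lem}

\begin{proof}
A multicurve lying over a simplex $\tau$ of $\bC(S,P)$ is obtained by placing $x$ in the complement of $\tau$, or between two parallel copies of one of its curves. These choices are indexed by the vertices and edges of the tree dual to the preimage of $\tau$ in the universal cover of $S\setminus P$. The fibre of $\pi$ over an interior point of $\tau$ is this tree \cite[\S7]{KLS}. The fibres being contractible, $\pi^{-1}(X)\to X$ is a homotopy equivalence.

Since $g>0$, no two curves of $A$ are disjoint. Hence $X^+$ is obtained from $\pi^{-1}(X)$ by attaching, for each $a\in A$, a cone on the link of $a$ in $X^+$. Collapsing the disc bounded by $a$ to a point shows that $\pi$ maps this link isomorphically onto $X$. So $X^+$ is homotopy equivalent to $X$ with one cone on $X$ attached for each $a\in A$, which is $A*X$.
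\end{proof}

The curves of $A$ are meridians, and any other curve is a meridian if and only if its image under $\pi$ is one. Deleting a curve of $A$, or one of two meridians that become parallel, only removes a ball from the list of pieces. Consequently
\begin{equation}\label{eq:plus}
\bD(W,P\cup\{x\})=\bD(W,P)^+,\qquad \NS(V,P\cup\{x\})=\NS(V,P)^+,
\end{equation}
where $V$ is a handlebody of positive genus.

\begin{thm}[McCullough, Hatcher--Wahl]\label{thm:contractible}
If $W$ is nontrivial, then $\bD(W,P)$ is contractible.
\end{thm}

\begin{proof}
For $g\geq2$ and $P=\varnothing$ this is \cite[Theorem 5.3]{McC91}; see also \cite[\S4]{Cho}. If $g=1$ and $n=1$, then $W$ is a solid torus and $\bD$ is a point. The other cases follow from \eqref{eq:plus} and Lemma~\ref{lem:forget}.
\end{proof}

\subsection{Duality for compression bodies}

\begin{thm}\label{thm:cb}
For every marked compression body $(W,P)$, the group $K(W,P)$ is of type $\FP_\infty$, and $\Mod(W,P)$ is $\delta(g,n)$-concentrated with $D(\Mod(W,P))$ free abelian.
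\end{thm}

\begin{proof}
We use induction on $g$. The group $\pi_1(S\setminus P)$ is $2$-concentrated if $n=0$ and $1$-concentrated otherwise, and this number equals $\delta(g,n+1)-\delta(g,n)$. By \eqref{eq:birman} and Lemma~\ref{lem:ext}, it is therefore enough to treat the smallest allowed $n$ in each genus.

If $(g,n)=(0,3)$, both groups are trivial. If $(g,n)=(1,1)$, then either $W$ is a product, with $\Mod(W,P)=\mathrm{SL}_2(\Z)$ and $K(W,P)=1$, or $W$ is a solid torus and both groups are virtually $\Z$. If $g\geq2$, $n=0$ and $W$ is trivial, then $K(W)=1$ and Theorem~\ref{thm:Harer} applies.

So let $g\geq2$ and $n=0$, with $W$ nontrivial. Put $G=\Mod(W)$ and $K=K(W)$, and let both groups act on the contractible complex $\bD$. Let $\sigma$ be a system of $k\geq1$ discs. Every piece of $\sigma$ has genus less than $g$. Indeed, otherwise the dual graph would be a tree with all other pieces balls, and one of its leaves would be cut off by an inessential curve. So the theorem holds for the pieces.

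By Lemma~\ref{lem:cut} and Lemma~\ref{lem:action}(1), the group $K$ is of type $\FP_\infty$. Hence so is $G$, which is an extension of $\Mod(\partial_-W)$ by $K$.

By Lemmas \ref{lem:cut} and \ref{lem:ext}, the stabiliser $G_\sigma$ is $d_\sigma$-concentrated with $D(G_\sigma)$ free abelian, where $d_\sigma=k+\sum_i\delta(g_i,n_i)$. Each $n_i$ is positive, so $\delta(g_i,n_i)\geq4g_i-4+n_i$. Now \eqref{eq:euler} gives
\[ d_\sigma\ \geq\ k+2\sum_i(2g_i-2+n_i)-\sum_in_i\ =\ 4g-4-k. \]
Thus $d_\sigma+\dim\sigma\geq4g-5$. By Lemma~\ref{lem:action}(2), the cohomology of $G$ with induced coefficients vanishes below degree $4g-5$, and $H^{4g-5}(G,\Z G)$ is free abelian. It also vanishes above that degree, since a torsion-free finite index subgroup of $G\leq\Mod(S)$ has cohomological dimension at most $4g-5$ by Theorem~\ref{thm:Harer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The group in question is a central extension of $\Mod(W,P)$ by $\Z^b$, where $|P|=b+p$. By Theorem~\ref{thm:cb} and Lemma~\ref{lem:ext} it is $(\delta(g,b+p)+b)$-concentrated. It has finite virtual cohomological dimension, being a subgroup of the mapping class group of a surface. Apply Theorem~\ref{thm:BE}.
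\end{proof}

\begin{cor}\label{cor:kernel}
Let $W$ be an unmarked compression body of genus $g\geq2$. Suppose that the components of $\partial_-W$ have genera $h_1,\dots,h_s$, and that $t$ of them are tori. Then $K(W)$ is concentrated in degree
\[ (4g-5)-\sum_{i=1}^s(4h_i-5)-2t. \]
\end{cor}

\begin{proof}
The mapping class group of a closed surface of genus $h$ has dimension $4h-5$ if $h\geq2$, and $1=(4h-5)+2$ if $h=1$. So $\Mod(\partial_-W)$ is concentrated in degree $\sum(4h_i-5)+2t$, with a nonzero free abelian dualising module. Apply Theorem~\ref{thm:cb} and Lemma~\ref{lem:ext}(2).
\end{proof}

\section{The dualising module and the complex of non-simple multicurves}

\subsection{The poset of simple multicurves}

Let $\mathsf U(W,P)$ be the poset of simple multicurves under inclusion, and let $\mathsf S(W,P)$ be the subposet of simple disc systems. Both contain the empty multicurve exactly when $W$ is trivial. A meridian in a trivial compression body cuts off a ball and leaves a trivial compression body. Hence any multicurve containing a simple one is simple, and $\bN$ is indeed a subcomplex.

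The following argument is Giansiracusa's in the case of handlebodies \cite[Proposition 6.3]{Gia}.

\begin{prop}\label{prop:U}
The posets $\mathsf S(W,P)$ and $\mathsf U(W,P)$ are contractible.
\end{prop}

\begin{proof}
Sending a multicurve to its set of meridians is a poset retraction $r\colon\mathsf U\to\mathsf S$ with $r(\sigma)\subset\sigma$, and so is a homotopy equivalence \cite[\S1.3]{Quillen}. We show that $\mathsf S$ is contractible by induction on $3g-3+n$.

If $W$ is trivial, then $\mathsf S$ has a least element. Otherwise $\mathsf S$ is contained in the poset of nonempty disc systems, which is contractible by Theorem~\ref{thm:contractible}. For a nonempty disc system $\sigma$, the simple disc systems containing $\sigma$ form the poset $\prod_i\mathsf S(W_i,P_i)$, the product being over the pieces of $\sigma$. This is contractible by induction. Quillen's fibre lemma \cite[Proposition 1.6]{Quillen} shows that the inclusion is a homotopy equivalence.
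\end{proof}

\subsection{A union of faces of Teichm\"uller space}

From now until the end of this section $W$ is nontrivial. Put $G=\Mod(W,P)$ and $m=6g-6+2n$. Let $\Tb$ be Harvey's bordification of the Teichm\"uller space of $(S,P)$, or equally well its thick part \cite{Harvey,Ivanov}. We use the following properties.
\begin{itemize}
\item $\Tb$ is a contractible oriented $m$-manifold with corners. The group $\Mod(S,P)$ acts on it properly and cocompactly, preserving orientation.
\item Its open faces $\T_\sigma$ are indexed equivariantly by the multicurves $\sigma$, with $\T_\varnothing$ the interior. The face $\T_\sigma$ is a contractible manifold of dimension $m-|\sigma|$, near which $\Tb$ is modelled on $[0,\infty)^\sigma\times\R^{m-|\sigma|}$.
\item The closed faces $\Tb_\sigma=\bigcup_{\tau\supset\sigma}\T_\tau$ form a locally finite family.
\end{itemize}
Define
\[ \Y=\bigcup_{\sigma\text{ simple}}\T_\sigma. \]
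Since $\mathsf U$ is closed under enlarging multicurves, $\Y$ is a union of closed faces. It is therefore a closed $G$-invariant subspace of $\Tb$.

\begin{prop}\label{prop:Y}
The space $\Y$ is contractible, and $G$ acts on it properly and cocompactly.
\end{prop}

\begin{proof}
Cover $\Y$ by the closed faces $\Tb_\sigma$ with $\sigma\in\mathsf U$. Each is contractible, since a manifold with corners is homotopy equivalent to its interior. A finite intersection of these faces is the face of the union of their labels if that union is a multicurve, and is empty otherwise. The cones $|\mathsf U_{\geq\sigma}|$ cover $|\mathsf U|$ with the same pattern of intersections. By the nerve theorem $\Y\simeq|\mathsf U|$, and this is contractible by Proposition~\ref{prop:U}.

Properness is inherited from $\Tb$. For cocompactness, note that $\Y$ is already covered by the $\Tb_\sigma$ with $\sigma\in\mathsf S$, and these fall into finitely many $G$-orbits by Lemma~\ref{lem:cut}(1). The stabiliser of $\sigma$ in $\Mod(S,P)$ acts cocompactly on $\Tb_\sigma$, by local finiteness. When $\sigma\in\mathsf S$ all its pieces are trivial, so $G_\sigma$ has finite index in this stabiliser by Lemma~\ref{lem:cut}(2).
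\end{proof}

\begin{prop}\label{prop:Hc}
There are $G$-equivariant isomorphisms
\[ H^i_c(\Tb,\Z)\cong\widetilde H_{m-1-i}(\bC,\Z),\qquad H^i_c(\Y,\Z)\cong H_{m-1-i}(\bC,\bN;\Z), \]
under which restriction to $\Y$ corresponds to the natural map.
\end{prop}

\begin{proof}
Filter $\Tb$ by the dimension of its faces. By Poincar\'e duality, $H_c^*(\T_\sigma,\Z)$ is a copy of $\Z$ in degree $m-|\sigma|$. A generator is given by an orientation of $\T_\sigma$, or equivalently by an ordering of $\sigma$ up to even permutations. So $H^*_c(\Tb,\Z)$ is computed by a complex with one generator in degree $m-|\sigma|$ for each multicurve $\sigma$.

The differential consists of the connecting maps of the manifolds with boundary $\T_{\sigma\setminus\{c\}}\cup\T_\sigma$, for $c\in\sigma$. These are isomorphisms, with signs given by the boundary orientation. The complex is therefore the augmented simplicial chain complex of $\bC$, regraded.

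The same filtration computes $H^*_c(\Y,\Z)$ using only the simple multicurves, and restriction sends the other generators to zero. The resulting quotient is the chain complex of $(\bC,\bN)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\Gamma\leq\Mod(S,P)$ be torsion-free of finite index, and put $H=\Gamma\cap G$. By Proposition~\ref{prop:Y} and \cite[VIII.7]{Brown}, we have $H^*(G,\Z G)\cong H^*(H,\Z H)\cong H_c^*(\Y,\Z)$ equivariantly. Since $m-1-\delta(g,n)=\mu$, Theorem~\ref{thm:cb} and Proposition~\ref{prop:Hc} show that $H_*(\bC,\bN;\Z)$ vanishes outside degree $\mu$. In degree $\mu$ it is free abelian and is the dualising module.

The identifications of $H^*(\Gamma,\Z\Gamma)$ with $H^*_c(\Tb,\Z)$, and of $H^*(H,\Z H)$ with $H^*_c(\Y,\Z)$, are given by taking the coefficient of the identity in an equivariant cochain. The map $\mathrm{pr}$ preserves this coefficient. So restriction to $\Y$ is the map of Lemma~\ref{lem:onto}, and $\St(S,P)\to H_\mu(\bC,\bN;\Z)$ is surjective.

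It remains to find the homotopy type. The complex $\bN$ is nonempty, as it contains every curve which is not a meridian. If $\mu\geq2$, then $\bC$ is simply connected, and $\bN$ is connected because $H_1(\bC,\bN;\Z)=0$. Hence $\bC/\bN$ is simply connected, with free abelian reduced homology in a single degree, and so is homotopy equivalent to a wedge of spheres. If $\mu\leq1$, then $g=1$ and $n\leq2$. In these cases $\bC/\bN$ is a discrete set or a connected graph.
\end{proof}

\subsection{Handlebodies}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $V$ be a handlebody of genus $g>0$. By \eqref{eq:plus} and Lemma~\ref{lem:forget},
\[ \NS(V,P\cup\{x\})\simeq A*\NS(V,P). \]
If $P$ is empty, then so is $A$, and the homotopy type does not change. Otherwise, joining with $A$ turns a wedge of $k$-spheres into a wedge of $(k+1)$-spheres, up to homotopy. This matches the behaviour of $\mu(g,n)$, so it suffices to consider the smallest $n$ in each genus.

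For $(g,n)=(1,1)$ the complex $\NS$ is empty. For $(g,n)=(2,0)$, any three discs in a disc system cut $V$ into balls, so $\NS$ is a graph. It is connected, since $\widetilde H_0(\NS,\Z)\cong H_1(\bC,\bN;\Z)=0$ by Theorem~\ref{thm:D}. For $g\geq3$ and $n=0$, the statement is proved in \cite[\S5]{PW}.
\end{proof}

\section{Proof of the theorems on general three-manifolds}

\subsection{Irreducible manifolds}

Let $M$ be compact, connected, orientable and irreducible. We use three known results.

\begin{thm}[McCullough \cite{McC91}]\label{thm:McC}
Suppose that $M$ is Haken or has nonempty boundary. Then $\Mod(M)$ has a finite index subgroup with a finite classifying space. If moreover $\partial M$ is incompressible or empty, then $\Mod(M)$ is a virtual duality group.
\end{thm}

\begin{thm}[Bonahon {\cite[Theorem 2.1]{Bonahon}}]\label{thm:Bon}
There is a disjoint union of compression bodies in $M$, unique up to isotopy, whose outer boundary is $\partial M$ and the closure of whose complement has incompressible boundary.
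\end{thm}

\begin{thm}[Hatcher, Ivanov; see {\cite[Theorem 1]{Hatcher}}]\label{thm:Hat}
Suppose that $\partial M\neq\varnothing$. Let $F$ be a closed connected orientable $\pi_1$-injective surface of positive genus in the interior of $M$. Then the space of subsurfaces of $M$ isotopic to $F$ is simply connected.
\end{thm}

Suppose that $\partial M$ is compressible. Let $W=W_1\sqcup\dots\sqcup W_r$ be the union of the nontrivial compression bodies in Theorem~\ref{thm:Bon}, and let $F=\partial_-W$. Let $M_0$ be the closure of $M\setminus W$, so that $M=W\cup_FM_0$. The surface $F$ is $\pi_1$-injective on both sides, and hence in $M$. Each component of $M_0$ is irreducible, has incompressible boundary, and meets $F$.

For a three-manifold $X$, put
\[ \kappa(X)=\sum_{\Sigma\subset\partial X}\bigl(4\,\mathrm{genus}(\Sigma)-5\bigr), \]
the sum being over the boundary components. Let $z(X)$ be the sum of the ranks of the centres of the fundamental groups of the components of $X$.

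\begin{thm}\label{thm:formula}
If $\partial M$ is compressible and $M$ is not a solid torus, then $\Mod(M)$ is a virtual duality group of dimension
\[ \kappa(M)-\kappa(M_0)+\vcd\Mod(M_0)-z(M_0). \]
\end{thm}

When $M$ is a handlebody, $M_0$ is empty and this is Theorem~\ref{thm:C}. So assume that $M$ is not a handlebody. Then each $W_j$ has genus at least two. Let $\Diff'(M)$ be the group of diffeomorphisms of $M$ that preserve each component of $W$, of $M_0$ and of $F$, and put $G=\pi_0\Diff'(M)$.

\begin{lem}\label{lem:index}
The map $G\to\Mod(M)$ is injective, and its image has finite index.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:Bon}, every mapping class has a representative preserving $W$. The group $\Diff'(M)$ has finite index in the group of diffeomorphisms preserving $W$, so the image has finite index.

Let $F_1,\dots,F_s$ be the components of $F$. Let $\mathcal P_i$ be the space of ordered $i$-tuples of disjoint surfaces isotopic to $(F_1,\dots,F_i)$. By isotopy extension, $\mathcal P_i\to\mathcal P_{i-1}$ is a fibration. The base component of its fibre is the space of surfaces isotopic to $F_i$ in a component of $M$ cut along $F_1,\dots,F_{i-1}$. That manifold is irreducible and has nonempty boundary, so Theorem~\ref{thm:Hat} applies. By induction $\pi_1\mathcal P_s=1$.

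Let $\mathcal H\leq\Diff(M)$ be the stabiliser of the tuple $(F_1,\dots,F_s)$. The exact sequence $\pi_1\mathcal P_s\to\pi_0\mathcal H\to\pi_0\Diff(M)$ shows that $\pi_0\mathcal H$ embeds in $\Mod(M)$. Finally, $\Diff'(M)$ is a union of components of $\mathcal H$.
\end{proof}

Let $t$ be the number of tori in $F$. Let $\Mod'(M_0)$ be the finite index subgroup of $\Mod(M_0)$ that preserves each component of $F$.

\begin{lem}\label{lem:series}
There are exact sequences
\[ 1\to B\to G\to\overline G\to1,\qquad 1\to\prod_{j=1}^rK(W_j)\to\overline G\to\Mod'(M_0)\to1, \]
where $B$ is a finitely generated abelian group of rank $2t-z(M_0)$.
\end{lem}

\begin{proof}
Use primes to denote subgroups preserving each component of $F$. By uniqueness of collars, $\Diff'(M)$ is weakly equivalent to the fibre product of $\Diff'(W)$ and $\Diff'(M_0)$ over $\Diff'(F)$. The restriction maps are fibrations, so this is a homotopy pullback. We obtain an exact sequence
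\[ \pi_1\Diff(W)\times\pi_1\Diff(M_0)\xrightarrow{\ \alpha\ }\pi_1\Diff(F)\to G\to\overline G\to1, \]
where $\overline G=\Mod'(W)\times_{\Mod'(F)}\Mod'(M_0)$. The map $\Mod'(W)\to\Mod'(F)$ is onto, with kernel $\prod_j K(W_j)$. This gives the second sequence. It remains to find the rank of $B=\operatorname{coker}\alpha$.

A loop of diffeomorphisms of a connected manifold $X$ has a \emph{trace} in $\pi_1X$, obtained by evaluating at a base point. The trace is central, and is compatible with change of base point. For a torus the trace is an isomorphism $\pi_1\Diff(T^2)\cong\Z^2$, while $\pi_1\Diff$ vanishes for closed surfaces of higher genus \cite{EE}. Thus $\pi_1\Diff(F)\cong\Z^{2t}$. As $F$ is $\pi_1$-injective, the image under $\alpha$ of a loop of diffeomorphisms of a component of $W$ or $M_0$ is determined by its trace.

A loop in $\Diff(W_j)$ has trivial trace, as one sees by placing the base point on the outer boundary, whose fundamental group has trivial centre. So $W$ contributes nothing to the image of $\alpha$. Neither does a component of $M_0$ whose fundamental group has trivial centre.

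Let $X$ be a component of $M_0$ for which the centre of $\pi_1X$ is nontrivial. By Waldhausen \cite{Wald}, $X$ is Seifert fibred over an orientable base, and so carries a circle action. The orbit of this action generates the centre, except when $X=T^2\times[0,1]$, where the centre is realised by the action of $T^2$. So every central element is a trace. All boundary components of $X$ are tori, and at least one lies in $F$. Hence the image of $\pi_1\Diff(X)$ is isomorphic to the centre of $\pi_1X$.

Different components of $M_0$ meet different components of $F$. Therefore the image of $\alpha$ has rank $z(M_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The incompressible components of $\partial M$ also belong to $\partial M_0$, and they cancel in $\kappa(M)-\kappa(M_0)$. So Corollary~\ref{cor:kernel} shows that $\prod_jK(W_j)$ is concentrated in degree $\kappa(M)-\kappa(M_0)-2t$. By Theorem~\ref{thm:McC}, applied to each component of $M_0$, the group $\Mod'(M_0)$ is concentrated in degree $\vcd\Mod(M_0)$.

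Apply Lemma~\ref{lem:ext} to the two sequences of Lemma~\ref{lem:series}. We find that $G$ is concentrated in degree
\[ \bigl(2t-z(M_0)\bigr)+\bigl(\kappa(M)-\kappa(M_0)-2t\bigr)+\vcd\Mod(M_0). \]
By Lemma~\ref{lem:index} the same holds for $\Mod(M)$. This group has finite virtual cohomological dimension by Theorem~\ref{thm:McC}, so Theorem~\ref{thm:BE} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $M$ is closed and not Haken, then $\Mod(M)$ is finite, as a consequence of geometrisation \cite{HM}. If $M$ is a solid torus, then $\Mod(M)$ is virtually $\Z$. Every other case is covered by Theorem~\ref{thm:McC} or Theorem~\ref{thm:formula}.
\end{proof}

\subsection{A reducible manifold}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $\pi_1M=\Lambda_1*\Lambda_2*\Lambda_3$, where the $\Lambda_i$ are the fundamental groups of the summands. Each $\Lambda_i$ is a three-dimensional Poincar\'e duality group with trivial centre, and $\Out(\Lambda_i)$ is finite by Mostow rigidity.

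The map $\Mod(M)\to\Out(\pi_1M)$ has finite kernel, generated by twists about spheres, and its image has finite index \cite{McC90,HM}. Neither a finite kernel nor passage to finite index changes cohomology with group ring coefficients. So it is enough to consider the finite index subgroup $\Gamma\leq\Out(\pi_1M)$ whose elements restrict to a conjugation on each $\Lambda_i$.

The group $\Gamma$ acts on the spine of the outer space of the free product, which is contractible \cite[\S\S4--5]{GL}. The vertices of the spine are marked graphs of groups with trivial edge groups. With three factors there are two kinds: a tripod with the $\Lambda_i$ at its ends, and a segment with one of the $\Lambda_i$ in the middle. The edges of the spine correspond to collapsing one leg of a tripod. Thus the spine is a tree, and its quotient by $\Gamma$ has one central vertex joined to three others.

The stabiliser in $\Gamma$ of a graph of groups in which $\Lambda_i$ has valence $v_i$ is $\prod_i\Lambda_i^{v_i}$ \cite[\S5]{GL}. So the central vertex and all three edges have stabiliser $H=\Lambda_1\times\Lambda_2\times\Lambda_3$, which is $9$-concentrated. The other three vertices have stabilisers $\Gamma_i\cong\Lambda_i\times H$, which are $12$-concentrated.

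Let $E=H^9(H,\Z\Gamma)$, a nonzero free abelian group. The Mayer--Vietoris sequence of the action gives an exact sequence
\[ E\xrightarrow{\ \mathrm{diag}\ }E^{3}\to H^{10}(\Gamma,\Z\Gamma)\to0, \]
and an isomorphism
\[ H^{12}(\Gamma,\Z\Gamma)\cong\bigoplus_{i=1}^3H^{12}(\Gamma_i,\Z\Gamma). \]
Hence $H^{10}(\Gamma,\Z\Gamma)\cong E^2$ and $H^{12}(\Gamma,\Z\Gamma)$ are both nonzero. By Theorem~\ref{thm:BE}, this cannot happen for a virtual duality group.
\end{proof}

\end{document}
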